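\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\DD}{\mathbb D}
\newcommand{\ep}{\varepsilon}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\sym}{{\rm sym}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cc}{{\rm curl\,curl}\,}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\LL}{{\rm L}}
\newcommand{\WW}{{\rm W}}
\newcommand{\Wiso}{\WW^{2,2}_{\rm iso}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\n}{\mathsf n}
\newcommand{\tg}{\mathsf t}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

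\begin{document}

\title[Kirchhoff plates with large and rough in-plane spontaneous strain]
{Kirchhoff plates with large and rough in-plane spontaneous strain and the critical swelling of thin gel sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive by $\Gamma$-convergence the bending theory of a plate of thickness $h$ with spontaneous stretch $\I_3+h^\alpha S(x')+hB(x)$. The in-plane term is incompatible, possibly discontinuous, and much larger than the thickness. The limit was known for $\alpha\ge1$. We show that it is unchanged whenever $\alpha$ exceeds an exponent $\alpha_*(S)$ determined by the position of $S$ between $\LL^2$ and $\WW^{2,1}$. This covers every $\alpha>0$ for smooth $S$, $\alpha>1-s/2$ for $S$ of class $\mathcal C^s$, and $\alpha>2/3$ for $S$ of bounded variation, and these ranges are optimal. For every bounded isotropic swelling pattern which is regular near the boundary, $\alpha_*$ is the exact threshold: below it the plate leaves the bending regime.
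\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin gel sheet can be given a shape in two ways. Swelling that varies across the thickness bends it like a bilayer. Swelling that varies along the mid-plane changes its metric and makes it buckle \cite{KES,Kim}. When both are present, one would like to know how strong the second effect can be before it interferes with the first.

Agostiniani, Lucantonio and Lu\v ci\'c \cite{ALL}, extending work of Schmidt \cite{Sch}, studied a sheet with mid-plane $\omega\subset\R^2$ and thickness $h$ whose energy density is minimized at $\SO(3)(\I_3+hB(x))$. Here $x=(x',x_3)$ ranges over the rescaled plate $\Omega=\omega\times(-1/2,1/2)$. They proved that the energy divided by $h^2$ $\Gamma$-converges to a Kirchhoff functional
\begin{equation}\label{intro0}
\E^0(y)=\frac1{24}\int_\omega Q_2({\rm A}_y-\overline A)\rmd x'+{\rm const},\qquad
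\overline A=12\int_{-1/2}^{1/2}x_3\check B\rmd x_3,
\end{equation}
defined on isometric immersions $y$ with second fundamental form ${\rm A}_y$. Their hypothesis was that the thickness average of the in-plane block $\check B$ is a symmetrized gradient. Padilla-Garza \cite{PG} removed this hypothesis by a wrinkling construction, and B\"ohnlein, Neukamm, Padilla-Garza and Sander \cite{BNPS} treated composites. In these $\Gamma$-convergence theorems the spontaneous strain is of order $h$. At the other extreme, a fixed smooth in-plane strain of order one leads to the non-Euclidean plate theories of \cite{LP,BLS}.

This paper concerns the range in between, that is, spontaneous stretches
\begin{equation}\label{power}
U^h(x)=\I_3+h^\alpha S(x')+hB(x),\qquad \alpha>0,
\end{equation}
with bounded symmetric $S$ and $B$. For smooth data, such stretches were studied in \cite{LOP,JL}. The $\Gamma$-limits found there describe almost flat states at energies much smaller than $h^2$, and the general upper bounds of \cite{JL} fall below $h^2$ only for $\alpha>4/5$. Discontinuous patterns were investigated experimentally and numerically in \cite{Kim,MSK}.

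Define $\alpha_*(S)$ as the infimum of the numbers $a\in[0,1]$ for which there is $C$ such that, for all small $h$, one can write
\begin{equation}\label{alphastar}
S=S_1+S_2,\qquad \|S_1\|_{\WW^{2,1}(\omega)}\le Ch^{-a},\qquad \|S_2\|_{\LL^2(\omega)}\le Ch^{1-a}.
\end{equation}
We prove that \emph{the $\Gamma$-limit is still \eqref{intro0} whenever $\alpha>\alpha_*(S)$}. No compatibility is required of $S$ or $B$, and $S$ does not appear in the limit. In particular, the limit holds in the following ranges:
\[
\begin{array}{c|c|c}
S\in C^{1,1}&S\in\mathcal C^s,\ 0<s<2&S\in{\rm BV}\cap\LL^\infty\\ \hline
\alpha>0&\alpha>1-s/2&\alpha>2/3
\end{array}
\]
The last two ranges cannot be enlarged, even by their endpoints. More generally, if $S$ is isotropic and of class $\WW^{2,1}$ near $\partial\omega$, then for $\alpha<\alpha_*(S)$ the minimal energy is not $O(h^2)$.

The positive statements follow from Theorem \ref{Gamma}, which allows any in-plane strain $S^h$ with $\|S^h\|_{\WW^{2,1}}=O(h^\gamma)$ for some $\gamma>0$. It is natural to conjecture that $\|S^h\|_{\WW^{2,1}}\to0$ is enough. We show in Proposition \ref{log} that it is not.

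The difficulty lies in the recovery sequence. A rough change of metric, much larger than $h$, has to be realized up to an error $o(h)$ by a perturbation of a curved isometry that is small in $\WW^{2,2}$. We first shorten the isometry, and use its curvature to push the spare length into a set of small area. We then absorb that length by folding repeatedly at smaller and smaller scales. At each stage the folds are rounded along thin strips, and almost all the remaining spare length is gathered near the vertices, where the next stage needs it.

Several ingredients come from earlier work. The curvature of an isometry was used to generate in-plane strains in \cite{Sch,HNV}, and oscillatory errors were reduced by repeated integration by parts in \cite{CHI}. We use the corrugations of Nash and Kuiper \cite{Nash,Kui}, and the fold pattern is a version of the basic construction of Burago and Zalgaller \cite{BZ}. Smoothed origami maps were used to bound elastic energies by Conti and Maggi \cite{CM}. Origami maps on dyadic squares, with rounded folds and inserted strips, also appear in the recent work \cite{Conf} on the confinement problem. Our lower bounds follow the principle that Gauss curvature is controlled in one norm by stretching and in another by bending, see \cite{Olb}. For the role of Hardy spaces in bending problems see \cite{MR}.

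Section \ref{sec2} contains the model and the $\Gamma$-convergence theorem. Section \ref{sec3} is devoted to the two-dimensional construction. In Section \ref{sec4} we apply the theory to \eqref{power} and prove optimality. The last section lists what remains open.

\subsection{Notation}
For $F\in\R^{3\times3}$, $\check F$ is the upper left $2\times2$ block. For $G\in\R^{2\times2}$, $\hat G$ is the $3\times3$ matrix obtained by adding zeros. The standard bases of $\R^2$ and $\R^3$ are $\{\mathsf e_i\}$ and $\{\mathsf f_i\}$. We set $J=(-1/2,1/2)$ and $\nabla_h=(\nabla'\,|\,h^{-1}\partial_3)$. For a symmetric field $E$ we put $\cc E=\partial_{22}E_{11}-2\partial_{12}E_{12}+\partial_{11}E_{22}$. This operator annihilates symmetrized gradients, and $\cc(\nabla v\otimes\nabla v)=-2\det\nabla^2v$.

Discs are denoted by $\DD(x,r)$, and $\omega^d$ is the open $d$-neighbourhood of $\omega$. We fix a radial mollifier $0\le\eta\in C_c^\infty(\DD(0,1))$, and write $\eta_r=r^{-2}\eta(\cdot/r)$, and similarly for other kernels. In two dimensions $\WW^{2,1}$ embeds into $\WW^{1,2}\cap\LL^\infty$ and is an algebra. If $K$ is a disc of radius $r$ and $g_K$ is the affine function with the same mean and mean gradient as $g$ on $K$, then
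\begin{equation}\label{sob}
\sup_K|g-g_K|\le C\int_K|\nabla^2g|,\qquad r^2|\nabla g_K|^2\le C\int_K|\nabla g|^2 .
\end{equation}

\section{Three-dimensional model and its Kirchhoff limit}\label{sec2}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain. As in \cite{ALL}, we assume that
\begin{equation}\label{dom}
\text{the outer normal exists and is continuous off a closed $\mathcal H^1$-null subset of $\partial\omega$.}
\end{equation}
We do not need $\omega$ to be simply connected. The spontaneous stretch is
\[
U^h(x)=\I_3+S^h(x')+hB^h(x),
\]
where $S^h$ and $B^h$ take values in $\Sym(3)$ and, for some $\gamma\in(0,1]$,
\begin{equation}\label{hyp}
\|S^h\|_{\WW^{2,1}(\omega)}\le Ch^\gamma,\qquad B^h\to B\ \text{ in }\LL^2(\Omega),\qquad h\|B^h\|_{\LL^\infty(\Omega)}\to0 .
\end{equation}
The setting of \cite{ALL} corresponds to $S^h=0$ and $B^h\to B$ uniformly. We keep the class of densities introduced there, which need not be of multiplicative form.

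\begin{defin}[Admissible densities]
A family of Borel functions $W^h:\Omega\times\R^{3\times3}\to[0,+\infty]$ is \emph{admissible} if:
\begin{itemize}
\item[(i)] $W^h(x,RF)=W^h(x,F)$ for all $R\in\SO(3)$;
\item[(ii)] $W^h(x,\cdot)$ vanishes on $\SO(3)U^h(x)$;
\item[(iii)] $W^h(x,\cdot)\to W$ in $C^2$ on a fixed neighbourhood of $\SO(3)$, essentially uniformly in $x$;
\item[(iv)] $W^h(x,F)\ge c\,\dist^2(F,\SO(3)U^h(x))$, with $c>0$ independent of $h$ and $x$.
\end{itemize}
\end{defin}

For such a family set $\E^h(y)=\int_\Omega W^h(x,\nabla_hy)\rmd x$ on $\WW^{1,2}(\Omega,\R^3)$, and
\[
Q_3(F)=D^2W(\I_3)[F,F],\qquad Q_2(G)=\min_{d\in\R^3}Q_3(\hat G+d\otimes\mathsf f_3).
\]
Both forms are nonnegative and depend only on the symmetric part of their argument. Since $U^h\to\I_3$ uniformly, Taylor's formula at the minimum point $U^h(x)$ gives
\begin{equation}\label{taylor}
W^h(x,U^h(x)+F)=\tfrac12Q_3(F)+o(1)|F|^2\qquad\text{as }h+|F|\to0,
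\end{equation}
essentially uniformly in $x$.

Let $\Wiso(\omega)$ be the set of $y\in\WW^{2,2}(\omega,\R^3)$ with $\nabla y^\T\nabla y=\I_2$. For such $y$ put $\nu=\partial_1y\wedge\partial_2y$ and ${\rm A}_y=\nabla y^\T\nabla\nu$. With $D_{\min}=\int_J\check B\rmd x_3$ and $\overline A$ as in \eqref{intro0}, the limit functional is
\begin{equation}\label{limit}
\begin{aligned}
\E^0(y)&=\min_{D\in\LL^2(\omega,\Sym(2))}\frac12\int_\Omega Q_2(D+x_3{\rm A}_y-\check B)\rmd x\\
&=\frac1{24}\int_\omega Q_2({\rm A}_y-\overline A)\rmd x'+\frac12\int_\Omega Q_2(\check B-D_{\min}-x_3\overline A)\rmd x
\end{aligned}
\end{equation}
for $y\in\Wiso(\omega)$, and $+\infty$ otherwise.

We use the geometric rigidity theorem \cite[Theorem 3.1]{FJM}. On a bounded Lipschitz domain of $\R^3$, each $v\in\WW^{1,2}$ admits $R\in\SO(3)$ with $\|\nabla v-R\|_{\LL^2}\le C\|\dist(\nabla v,\SO(3))\|_{\LL^2}$. The constant is invariant under dilations and uniform over uniformly bi-Lipschitz images of the domain. Let $K\subset\omega$ be a square or disc of diameter comparable to $h$, and let $V\in\Sym(3)$ satisfy $|V-\I_3|\le1/2$. A linear change of variables gives $R\in\SO(3)$ with
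\begin{equation}\label{rig}
\int_{K\times J}|\nabla_hy-RV|^2\rmd x\le C\int_{K\times J}\dist^2(\nabla_hy,\SO(3)V)\rmd x .
\end{equation}

\begin{thm}[Compactness]\label{cpt}
Assume \eqref{hyp} and $\E^h(y^h)\le Ch^2$. Then, along a subsequence, $\nabla_hy^h\to(\nabla y|\nu)$ in $\LL^2(\Omega)$ for some $y\in\Wiso(\omega)$.
\end{thm}

\begin{proof}
Put $V^h=\I_3+S^h$. Apply \eqref{rig} on each square $K\subset\omega$ of side $3h$ centred on $h\mathbb Z^2$, with $V$ the mean of $V^h$ on $K$. By (iv) and Poincar\'e's inequality, the resulting rotation $R_K$ satisfies
\[
\int_{K\times J}|\nabla_hy^h-R_KV^h|^2\le C\int_{K\times J}\big(W^h(x,\nabla_hy^h)+h^2|B^h|^2+h^2|\nabla S^h|^2\big).
\]
The right-hand sides add up to $O(h^2)$. Hence $\sum|R_K-R_{K'}|^2\le C$, the sum being over neighbouring squares. Let $R^h=R_K$ on the concentric square of side $h$, and $R^h=\I_3$ elsewhere. For $\omega'\Subset\omega$ and small $h$ and $|z|$ we obtain
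\begin{equation}\label{Rh}
\|\nabla_hy^h-R^hV^h\|_{\LL^2(\omega'\times J)}\le Ch,\qquad \|R^h(\cdot+z)-R^h\|_{\LL^2(\omega')}\le C(|z|+h),
\end{equation}
with $C$ independent of $\omega'$. Thus a subsequence of $R^h$ converges in $\LL^2$ to some $R\in\WW^{1,2}(\omega,\SO(3))$. Since $|\nabla_hy^h|^2\le C+CW^h(x,\nabla_hy^h)$, also $\nabla_hy^h\to R$ in $\LL^2(\Omega)$. The first two columns of $R$ form a gradient, so $R=(\nabla y|\nu)$ with $y\in\Wiso(\omega)$.
\end{proof}

\begin{thm}[$\Gamma$-limit]\label{Gamma}
Assume \eqref{dom} and \eqref{hyp}, and let $\{W^h\}$ be admissible.

{\rm(i)} If $y^h\rightharpoonup y$ in $\WW^{1,2}(\Omega,\R^3)$, then $\liminf_{h\to0}h^{-2}\E^h(y^h)\ge\E^0(y)$.

{\rm(ii)} For every $y\in\WW^{1,2}(\Omega,\R^3)$ there are $y^h\to y$ in $\WW^{1,2}$ with $h^{-2}\E^h(y^h)\to\E^0(y)$.
\end{thm}

Part (ii) rests on two approximation results. The first is Hornung's theorem \cite{Hor}: under \eqref{dom}, the set $\Wiso(\omega)\cap C^\infty(\overline\omega,\R^3)$ is $\WW^{2,2}$-dense in $\Wiso(\omega)$. The second is proved in Section \ref{sec3}.

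\begin{thm}[Approximate isometries]\label{approx}
Let $y\in\Wiso(\omega)\cap C^\infty(\overline\omega,\R^3)$, and let $g^h:\omega\to\Sym(2)$ satisfy $\|g^h-\I_2\|_{\WW^{2,1}(\omega)}\le Ch^\gamma$ with $\gamma\in(0,1]$. Then there are $u^h\in C^\infty(\overline\omega,\R^3)$ such that $u^h\to y$ in $\WW^{2,2}$ and in $\WW^{1,\infty}$, $h\|\nabla^2u^h\|_{\LL^\infty}\to0$, and
\[
\|(\nabla u^h)^\T\nabla u^h-g^h\|_{\LL^2(\omega)}=o(h).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{Gamma}]
(i) We follow \cite{FJM}. We may assume $\E^h(y^h)\le Ch^2$, so that $y\in\Wiso(\omega)$. Fix $\omega'\Subset\omega$. By \eqref{Rh}, a subsequence of $G^h=h^{-1}((R^h)^\T\nabla_hy^h-V^h)$ converges weakly in $\LL^2(\omega'\times J)$ to some $G$. Since $R^h$ and $V^h$ do not depend on $x_3$, for $i=1,2$ we have
\[
R^h\big(G^h(x',x_3+t)-G^h(x',x_3)\big)\mathsf f_i=\partial_i\int_{x_3}^{x_3+t}h^{-1}\partial_3y^h\rmd s\longrightarrow t\,\partial_i\nu
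\]
in distributions. Therefore $\check G=G_0(x')+x_3{\rm A}_y$.

Let $\chi_h$ be the indicator of $\{|G^h|\le h^{-1/2}\}$. Then $\chi_h(G^h-B^h)\rightharpoonup G-B$ in $\LL^2$, and $h\chi_h(G^h-B^h)\to0$ uniformly. Moreover $(R^h)^\T\nabla_hy^h=U^h+h(G^h-B^h)$. Frame indifference, \eqref{taylor} and convexity give
\[
\liminf_{h\to0}h^{-2}\E^h(y^h)\ge\frac12\int_{\omega'\times J}Q_3(G-B)\ge\frac12\int_{\omega'\times J}Q_2(D_{\min}+x_3{\rm A}_y-\check B).
\]
Now let $\omega'$ increase to $\omega$.

(ii) If $\E^0(y)=+\infty$, take $y^h=y$ and use (i). Otherwise, by Hornung's theorem and a diagonal argument, we may assume that $y$ is smooth. Put $R=(\nabla y|\nu)$. For $D\in C_c^\infty(\omega,\Sym(2))$ and $d\in C_c^\infty(\Omega,\R^3)$ let
\[
H=\hat D+R^\T(x_3\nabla\nu\,|\,d)-B .
\]
By \eqref{limit}, the infimum of $\frac12\int_\Omega Q_3(H)$ over $D$ and $d$ is $\E^0(y)$. It therefore suffices to find $y^h\to y$ with $h^{-2}\E^h(y^h)\to\frac12\int_\Omega Q_3(H)$.

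Extend $S^h$ to $\R^2$ and set $\tilde V^h=\I_3+S^h*\eta_h+h\hat D$. Since $S^h\to0$ in $\WW^{1,2}\cap\LL^\infty$, we have $\|S^h*\eta_h-S^h\|_{\LL^2}=o(h)$ and $h\|\nabla\tilde V^h\|_{\LL^\infty}\to0$. Let $u^h$ be given by Theorem \ref{approx}, with $g^h$ the upper left block of $(\tilde V^h)^2$.

There is a unique field $b^h$ such that $F^h=(\nabla u^h|b^h)$ has positive determinant and $(F^h)^\T F^h$ has the same third column as $(\tilde V^h)^2$. It is a smooth function of $(\nabla u^h,\tilde V^h)$. Hence $b^h\to\nu$ in $\WW^{1,2}$ and uniformly, and $h\nabla b^h\to0$ uniformly. By polar decomposition there are rotation fields $R^h\to R$ uniformly such that $(R^h)^\T F^h-\tilde V^h$ is $o(h)$ in $\LL^2$ and $o(1)$ in $\LL^\infty$. Define
\[
y^h(x)=u^h(x')+hx_3b^h(x')+h^2\int_0^{x_3}d(x',t)\rmd t .
\]
Then $y^h\to y$ in $\WW^{1,2}$, and $(R^h)^\T\nabla_hy^h=U^h+hH^h$ with $H^h\to H$ in $\LL^2$ and $hH^h\to0$ uniformly. The claim follows from \eqref{taylor}.
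\end{proof}

\section{Approximate isometries of nearly flat metrics}\label{sec3}

\subsection{Admissible pairs and reduction to two lemmas}
Extend $y$ smoothly to $\R^2$. Extend $g^h-\I_2$ with compact support and mollify it with $\eta_h$. This changes $g^h$ by $o(h)$ in $\LL^2$, and we call the result $g$. We fix the parameters
\[
\delta=h^{\gamma/30},\qquad \ep=\gamma/120,\qquad p=4/\ep,\qquad w=\delta^{1/(2p)} .
\]
Thus $h^{-\ep}=\delta^{-1/4}$, $w^{-2}\le\delta^{-1/4}$ and $w^p=\delta^{1/2}$.

All objects below depend on $h$, which is assumed small. The symbols $C$, $c$ and $O(\cdot)$ refer to constants independent of $h$. We write $X\lesssim Y$ if, for each $\beta>0$, we have $X\le h^{-\beta}Y$ for all small $h$. This is understood uniformly in the point, but not in the order of a derivative. We write $X=O_*(Y)$ if $|X|\lesssim Y$. A number $L=L(h)>0$ is \emph{moderate} if $L+1/L\lesssim1$.

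Let $\Lambda=|\nabla^2g|+|\nabla g|^2$, with Hardy--Littlewood maximal function $\Lambda^*$. We have $|g-\I_2|\le C\delta^{30}$, $\int\Lambda\le C\delta^{30}$ and $\Lambda\le Ch^{-2}$. The weak $\LL^1$ inequality gives
\begin{equation}\label{max}
\int_{\omega^1}\Lambda^*\le C\delta^{30}|\log h|\lesssim\delta^{30}.
\end{equation}

The \emph{defect} of an immersion $u$ is $D_u=g-\nabla u^\T\nabla u$. Let $\nu_u$ be its unit normal and $\mathsf F_u=\nabla u(\nabla u^\T\nabla u)^{-1}$. If $z=\mathsf F_u\xi+v\nu_u$, then $\nabla u^\T z=\xi$, and so
\begin{equation}\label{pert}
D_{u+z}=D_u-2\,\sym\nabla\xi+2\,z\cdot\nabla^2u-\nabla z^\T\nabla z .
\end{equation}
We also use the following fact about functions on a disc of radius $r$, where $h^C\le a\le1$:
\begin{equation}\label{interp}
|f|\lesssim a\ \text{ and }\ |\nabla^kf|\lesssim r^{-k}\text{ for all }k
\quad\Longrightarrow\quad |\nabla^kf|\lesssim a\,r^{-k}\text{ for all }k .
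\end{equation}
Indeed, interpolation between the orders $0$ and $j$ gives $r^k|\nabla^kf|\lesssim a^{1-k/j}$, and $j$ is arbitrary.

\begin{defin}[Admissible pair]
Let $\delta\le d\le2\delta$, let $\ell:\omega^d\to[h^C,\delta^{10}]$ be a Borel function, and put $\rho=\frac12{\rm tr}\,D_u$. The pair $(u,\ell)$ is \emph{admissible on $\omega^d$} if, for each $x\in\omega^d$, the map $u$ is smooth on $\DD(x,\ell(x))$, $h^C\le\rho(x)\lesssim\delta^2$, and
\begin{itemize}
\item[(A1)] $\rho(x)\I_2\lesssim D_u\lesssim\rho(x)\I_2$ on $\DD(x,\ell(x))$;
\item[(A2)] $|\nabla^ku|\lesssim\rho(x)^{1/2}\ell(x)^{1-k}$ on $\DD(x,\ell(x))$, for every $k\ge2$;
\item[(A3)] $\int_{\omega^d}\rho\,\ell^{\ep-2}\lesssim\delta$.
\end{itemize}
\end{defin}

By (A2), $\rho/\ell^2$ bounds the squared curvature. Thus (A3) bounds a bending energy in which small scales are slightly discounted.

\begin{lemma}[Concentration]\label{conc}
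There is an admissible pair $(u,\ell)$ on $\omega^{2\delta}$ with $\|u-y\|_{C^2(\omega^{2\delta})}\to0$.
\end{lemma}

\begin{lemma}[Refinement]\label{refine}
Let $(u,\ell)$ be admissible on $\omega^d$, where $d\ge\delta+\delta^2$. Then there is a pair $(u',\ell')$, admissible on $\omega^{d-\delta^2}$, with $\sup\ell'\le w\sup\ell$. On that set $|\nabla u'-\nabla u|\lesssim\delta$, and
\begin{equation}\label{XY}
\nabla u'-\nabla u=X+Y,\qquad \|\nabla X\|_{\LL^2}^2+h^{-2}\|Y\|_{\LL^2}^2\lesssim\delta^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{approx}]
Choose $N$, independent of $h$, with $w^N\le h^3$. Start from the pair of Lemma \ref{conc} and apply Lemma \ref{refine} $N$ times. We obtain an admissible pair $(u,\ell)$ on $\omega^\delta$ with $\ell\le h^3$. By (A1) and (A3),
\[
\int_{\omega^\delta}|D_u|^2\lesssim\int_{\omega^\delta}\rho\lesssim h^3 .
\]
Moreover $\nabla u-\nabla y\to0$ uniformly, and $\nabla u-\nabla y=X+Y$ with $\|\nabla X\|_{\LL^2}+h^{-1}\|Y\|_{\LL^2}\to0$.

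Let $u^h=u*\eta_h$, translated so that it has the same mean as $y$. Then $u^h\to y$ in $\WW^{2,2}(\omega)$ and in $\WW^{1,\infty}(\omega)$, and $h\nabla^2u^h\to0$ uniformly. Finally,
\[
\big|(\nabla u^\T\nabla u)*\eta_h-(\nabla u^h)^\T\nabla u^h\big|(x)\le\int|\nabla u(x-z)-\nabla u(x)|^2\eta_h(z)\rmd z .
\]
For $|z|\le h$ the difference $\nabla u(\cdot-z)-\nabla u$ is $o(1)$ in $\LL^\infty(\omega)$ and $O(h)$ in $\LL^2(\omega)$. So the right-hand side is $o(h)$ in $\LL^2(\omega)$. The same is true of $D_u*\eta_h$ and of $g*\eta_h-g$, and the theorem follows.
\end{proof}

\subsection{Concentrating the defect}
\begin{proof}[Proof of Lemma \ref{conc}]
Put $r_n=\delta^{2n+2}$, $\bar\rho_n=\delta^{20}r_n^2$ and $u_0=(1-\bar\rho_0)^{1/2}y$. All derivatives of $\nabla y^\T\nabla y-\I_2$ vanish on $\omega$. Hence $D_{u_0}=\bar\rho_0\I_2+O(\delta^{30})$ on $\omega^{3\delta}$, where $\bar\rho_0=\delta^{24}$.

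Write $A={\rm A}_y$. In $\omega$ we have $\nabla^2y=-A\nu$ and $\det A=0$, so $|A|=|A_{11}|+|A_{22}|$. Consider the squares of the grid $\delta\mathbb Z^2$ that lie in $\omega$. Call such a square \emph{curved} if $|A|\ge10(1+\|\nabla A\|_\infty)\delta$ at its centre. On a curved square one diagonal entry satisfies $|A_{jj}|\ge|A|/4\ge\delta$ throughout. We work in each curved square separately, and label the axes so that $j=2$.

Let $G_0$ be the set of points of curved squares which are at distance more than $5r_0$ from the grid lines and satisfy $\Lambda^*\le\delta^{26}$. Up to a set of area $O(\delta)$, we have $|\nabla^2y|\le C\delta$ on $\omega^{2\delta}\setminus G_0$.

For a fixed number of steps we construct maps $u_n$, smooth functions $\rho_n>0$ on $\R^2$, and decreasing sets $G_n$ such that
\begin{equation}\label{ind}
D_{u_n}=\rho_n(\I_2+O_*(\delta)),\qquad \rho_n=\bar\rho_n\text{ within distance $4r_n$ of }G_n .
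\end{equation}
The increments $z_n=u_{n+1}-u_n$ will be supported within distance $2r_n$ of $G_n$, with
\begin{equation}\label{zn}
|\nabla^kz_n|\lesssim\delta^{-2}\bar\rho_n\,r_{n+1}^{-k}=\delta^{14}r_{n+1}^{2-k},\qquad k\ge0 .
\end{equation}
We start with $\rho_0=\bar\rho_0$.

Given $u_n$, put $\overline D=g*\eta_{r_n}-\nabla u_n^\T\nabla u_n$. Within distance $3r_n$ of $G_n$, \eqref{sob} gives $|\overline D-D_{u_n}|\le C\delta^{26}r_n^2=C\delta^6\bar\rho_n$. By \eqref{interp}, $|\nabla^k\overline D|\lesssim\bar\rho_nr_n^{-k}$ there. Let $\chi$ be a cut-off at scale $r_n$ which equals $1$ within distance $r_n$ of $G_n$ and is supported within distance $2r_n$. Let $m\ge\delta^4$ be a smooth $1$-periodic function with mean $1$, equal to $\delta^4$ outside $[0,\delta]+\mathbb Z$, and with $|m^{(k)}|\le C_k\delta^{-1-k}$. Put $\lambda=1/(\delta r_n)$ and $m_n(x)=m(\lambda x_1)$.

We claim that there are $\xi$ and $v$, supported in ${\rm supp}\,\chi$ and obeying the bounds in \eqref{zn}, such that
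\begin{equation}\label{lin}
-2\,\sym\nabla\xi-2vA=(m_n-1)\chi\overline D+O_*(\delta^5\bar\rho_n).
\end{equation}
Any symmetric field $E$ can be written as $E=(E_{22}/A_{22})A+\sym(a\otimes\mathsf e_1)$. If $\phi$ is periodic with mean zero and $\Phi$ is its primitive with mean zero, then
\[
\phi(\lambda x_1)E=\phi(\lambda x_1)\frac{E_{22}}{A_{22}}A+\sym\nabla\big(\lambda^{-1}\Phi(\lambda x_1)a\big)-\Phi(\lambda x_1)\,\lambda^{-1}\sym\nabla a .
\]
The last term has the same form as the left-hand side. Since $|\nabla^k(A/A_{22})|\le C_k\delta^{-k}\le C_kr_n^{-k}$, the bounds on its amplitude at scale $r_n$ are smaller by the factor $1/(\lambda r_n)=\delta$. Five applications of this identity, starting from $\phi=m-1$ and $E=\chi\overline D$, prove the claim. The factor $\delta^{-2}$ in \eqref{zn} accounts for $m$ and $1/A_{22}$.

Put $z_n=\mathsf F_{u_n}\xi+v\nu_{u_n}$, which satisfies \eqref{zn}. Since $\|u_n-y\|_{C^2}\lesssim\delta^{14}$, we have $z_n\cdot\nabla^2u_n=-vA+O_*(\delta^{12}\bar\rho_n)$. Also $|\nabla z_n|^2\lesssim\delta^{12}\bar\rho_n$. As $\bar\rho_{n+1}=\delta^4\bar\rho_n$, formulas \eqref{pert} and \eqref{lin} give
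\[
D_{u_{n+1}}=\big(1+\chi(m_n-1)\big)D_{u_n}+O_*(\delta\bar\rho_{n+1})\qquad\text{on }{\rm supp}\,\chi .
\]
Set $\rho_{n+1}=\rho_n+\bar\rho_n\chi(m_n-1)$, which is at least $\bar\rho_{n+1}$ on ${\rm supp}\,\chi$. Let $G_{n+1}$ consist of the points of $G_n$ at distance more than $4r_{n+1}$ from the stripes $\{m_n\ne\delta^4\}$. Then \eqref{ind} holds for $n+1$, and $|G_n\setminus G_{n+1}|\le C\delta$.

We stop at some fixed $n\ge1/\ep$, and set $u=u_n$ and $\ell=\rho_n^{1/2}/(|\nabla^2y|+\delta)$. We have $\bar\rho_n\le\rho_n\le C\delta^{23}$, so $h^C\le\ell\le\delta^{10}$. Moreover $|\nabla^2\rho_n|\le C\delta^{15}$ on $\R^2$. Since $\rho_n>0$, this implies $|\nabla\rho_n^{1/2}|\le C\delta^7$. Thus both $\rho_n$ and $|\nabla^2y|+\delta$ vary by a factor $1+o(1)$ on $\DD(x,\ell(x))$, and (A1) follows.

On ${\rm supp}\,z_j$ we have $\rho_n\le C\bar\rho_j/\delta$, and hence $\ell\le r_{j+1}$. So (A2) follows from \eqref{zn} and the smoothness of $y$. Finally, the integrand in (A3) is comparable to $(|\nabla^2y|+\delta)^2\ell^\ep$. It is bounded everywhere and $O(\delta)$ on $G_n$. It is $O(\delta^2)$ on the complement of $G_n$, apart from a set of area $O(\delta)$. This proves (A3).
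\end{proof}

\subsection{Folding and rounding}
\begin{proof}[Proof of Lemma \ref{refine}]
All constructions are local at scales $O(\delta^{10})$, so the margin $\delta^2$ allows us to ignore the boundary. We choose three constants independent of $h$, in this order: $\kappa$ small, $M$ large, and $\mu$ small. The constants $C$, $c$ and $O(\cdot)$ never depend on $\mu$.

\smallskip
\emph{Step 1: a regular length scale.}
Put $\ell_1=\min\{\ell,\delta(\rho/\Lambda^*)^{1/2}\}$ and
\[
\ell_2(x)=\tfrac12\sup_{\bar x\in\omega^d}\big(\ell_1(\bar x)-|x-\bar x|\big).
\]
Then $\ell_2$ is $1$-Lipschitz, and $\ell_1/2\le\ell_2\le\sup\ell$. Each disc $\DD(x,\ell_2(x))$ lies in some $\DD(\bar x,\ell_1(\bar x))$. Also $\rho\ell_1^{\ep-2}\le\rho\ell^{\ep-2}+\delta^{-2}\Lambda^*$. By \eqref{max}, the pair $(u,\ell_2)$ is admissible, and we rename $\ell_2$ as $\ell$. For every disc $K\subset\DD(x,\ell(x))$ of radius $r_K$, \eqref{sob} now gives
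\begin{equation}\label{flat}
\sup_K|g-g_K|\lesssim\delta^2\rho(x),\qquad r_K|\nabla g_K|\lesssim\delta\rho(x)^{1/2}.
\end{equation}
Applying \eqref{interp} to $g_K-\nabla u^\T\nabla u$, with $K=\DD(x,\ell(x))$, we get
\begin{equation}\label{osc}
|D_u(\bar x)-D_u(x)|\lesssim\rho(x)\big(|\bar x-x|/\ell(x)+\delta^2\big)\qquad\text{for }\bar x\in K.
\end{equation}

\smallskip
\emph{Step 2: making the defect isotropic.}
Choose a moderate $c_1$ with $D_u\ge2c_1\rho\I_2$, and put $\theta=(c_1\rho)^{1/2}\lesssim\delta$. By \eqref{osc} there is a moderate $c'\le1/100$ such that $D_u$ oscillates by less than $\kappa\theta(x)^2/100$ on $\DD(x,c'\ell(x))$. Cover the domain by such discs, with centres $x_i$, forming a bounded number of families of disjoint discs. Take cut-offs $\chi_i$ at the scale of these discs with $\sum\chi_i^2=1$. Write
\[
D_u(x_i)-\theta(x_i)^2\I_2=\sum_{j=1}^2a_{ij}^2\,e_{ij}\otimes e_{ij},\qquad |e_{ij}|=1 .
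\]
We treat one family and one value of $j$ at a time. On the $i$-th disc, with $a=a_{ij}$, $e=e_{ij}$ and $\lambda=L/\ell(x_i)$, apply \eqref{pert} to the current map with
\[
v=\sqrt2\,\lambda^{-1}a\chi_i\sin(\lambda x\cdot e),\qquad \xi=-(4\lambda)^{-1}a^2\chi_i^2\sin(2\lambda x\cdot e)\,e .
\]
This lowers the defect by $a^2\chi_i^2e\otimes e$, up to an error $O_*(\rho/L+\delta\rho)$ whose implied constant does not depend on $L\ge1$. A moderate $L$ makes the error as small a fixed multiple of $\theta^2$ as we wish. The bounds (A2), with the original $\rho$, persist.

After boundedly many rounds we reach a map $\hat u$ which obeys these bounds and satisfies $|\nabla\hat u-\nabla u|\lesssim\theta$ and $|D_{\hat u}-\theta^2\I_2|\le\kappa\theta^2/4$. Put $l=c_2\ell$, with $c_2$ moderate and small enough. Then $l$ is $\kappa$-Lipschitz, and on $K_x=\DD(x,20\,l(x))$ we have
\begin{equation}\label{iso}
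|D_{\hat u}-\theta(x)^2\I_2|+|\theta^2-\theta(x)^2|\le\kappa\theta(x)^2,\qquad l(x)|\nabla^2\hat u|\le\kappa\theta(x).
\end{equation}
In local estimates, $\theta$ and $l$ will stand for their values at any nearby point.

\smallskip
\emph{Step 3: an acute mesh.}
Extend $l$ to a $\kappa$-Lipschitz function on $\R^2$ with values in $[h^C,1/2]$. Start from the tiling by equilateral triangles of side $1$. Split a triangle of side $2^{-j}$ into four whenever $l<2^{-j}$ at all three of its vertices, and repeat. On a final triangle of side $2^{-j}$ we have $1-\kappa\le2^jl\le2+2\kappa$. So the sides of two touching triangles differ by a factor of at most $2$.

Such a triangle has a vertex where $l\ge2^{-j}$, and only the side opposite to that vertex can carry a hanging node. If it does, then $|2^jl-1|\le\kappa$ on the triangle. In that case none of its vertices is a hanging node, since such a node would have to be the midpoint of a side of length $2^{-j}$. Join each hanging node to the opposite vertex, and move it away from that vertex by $2^{-j}/100$. The result is a conforming triangulation, the \emph{coarse mesh}. Its sides have lengths between $cl$ and $2l$, and its angles lie in $[c,\pi/2-c]$ for an absolute $c>0$.

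\smallskip
\emph{Step 4: folding.}
For a coarse edge $[a,b]$, write $e=b-a$, let $m$ be its midpoint, and put $\tau_e=Mw\,\theta(m)^2$. On each coarse triangle $T$ define constant symmetric matrices $\bar g$ and $\tau$ by
\[
\bar g\,e\cdot e=g(m)e\cdot e,\qquad \tau e\cdot e=\tau_e|e|^2\qquad\text{for the three edges of }T .
\]
We construct a continuous piecewise affine map $P$ with
\begin{equation}\label{origami}
\nabla P^\T\nabla P=\bar g-\tau,\qquad |\nabla P-\nabla\hat u|\le C\theta .
\end{equation}
The term $\tau$ is a reserve, which will later be moved to the vertices.

In this step lengths in $T$ are measured with the flat metric $\bar g-\tau=\I_2+o(1)$. Adjacent triangles give their common edge the same length. Let $o$ and $R$ be the circumcentre and circumradius of $T$. For a side $[a,b]$, let $2L$ be its length and $H$ its distance from $o$. Thus $R^2=L^2+H^2$, and $cR\le L\le(1-c)R$ by acuteness. By \eqref{flat} and \eqref{iso},
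\begin{equation}\label{chord}
|\hat u(b)-\hat u(a)|^2=4L^2\big(1-\theta^2(1+O(\kappa))\big).
\end{equation}

Put $P=\hat u$ at the coarse vertices. The images of the vertices of $T$ span a triangle with circumcentre $\bar o$, circumradius $\bar R$ and unit normal $\nu_T=\nu_{\hat u}+O(\kappa\theta)$. The squared circumradius is a smooth $1$-homogeneous function of the squared sides. So \eqref{chord} gives $R^2-\bar R^2=\theta^2R^2(1+O(\kappa))$. For each edge let $\nu_e$ be the normal $\nu_T$ of one of the two adjacent triangles. With $\bar m=(P(a)+P(b))/2$, define
\[
P(o)=\bar o+(R^2-\bar R^2)^{1/2}\nu_T,\qquad P(m)=\bar m+v_e\nu_e,\qquad v_e=\big(L^2-|P(a)-\bar m|^2\big)^{1/2}.
\]
The distances from $o$ and $m$ to $a$ and $b$ are then preserved.

Both $P(o)$ and $P(m)$ lie in the plane bisecting $[P(a),P(b)]$. In this plane write $P(o)-\bar m=X\nu_e'+Y\nu_e$, where $\nu_e'$ is a unit vector orthogonal to $\nu_e$ and $X>0$. Then
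\[
X^2+Y^2=H^2+v_e^2,\qquad Y=\theta R(1+O(\kappa)),\qquad v_e=\theta L(1+O(\kappa)).
\]
Set
\[
s=\frac{v_e(H+X)}{Y+v_e}=H\Big(\frac{2L}{R+L}+O(\kappa)\Big)\in[cH,(1-c)H].
\]
Let $n$ be the point of $[m,o]$ at distance $s$ from $m$, and put $P(n)=P(m)+s\nu_e'$. The distances from $n$ to $m$, $a$ and $b$ are preserved, by Pythagoras' theorem. Since $s(H-X)=v_e(Y-v_e)$, we also have
\[
|P(o)-P(n)|^2=(X-s)^2+(Y-v_e)^2=(H-s)^2 .
\]
The triangles $oan$, $obn$, $nam$, $nbm$ form the \emph{fine mesh}, whose angles are bounded below. Extend $P$ affinely to each of them. All their sides keep their lengths, which gives the identity in \eqref{origami}. At $o$, $m$ and $n$, the map $P$ is within $C\theta l$ of the affine interpolant of $\hat u$ on $T$. This gives the inequality.

\smallskip
\emph{Step 5: a potential that moves the reserve.}
Let ${\rm d}_0$ be the distance to the set of fine vertices, and put
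\[
\rho'=\theta^2\big(1+{\rm d}_0/(wl)\big)^{-p}\ge c\,\delta^{1/2}\theta^2 .
\]
This will be the size of the new defect. We construct a continuous function $\psi$, smooth on each closed fine triangle, with $|\nabla\psi|\le C\theta^2wl$ and distributional Hessian
\begin{equation}\label{psi}
D^2\psi=(\Sigma-\tau)\,\mathcal L^2+\sum_eb_e\,\n\otimes\n\ \mathcal H^1|_e,\qquad c\rho'\I_2\le\Sigma\le C\rho'\I_2 .
\end{equation}
The sum runs over the fine edges, with unit normals $\n$. The \emph{kinks} $b_e$, as functions of arclength, will satisfy
\begin{equation}\label{kink}
b_e\ge c\theta^2wl,\qquad |b_e^{(k)}|\le C_k\theta^2(wl)^{1-k}\quad(k\ge0),\qquad |b_e''|\le C\rho'/(wl).
\end{equation}
We take $\psi=\psi_0+\psi_1+\psi_2$.

With $\lambda_a$ the hat functions of the coarse mesh, let $\psi_0=\frac12\sum_{[a,b]}\tau_e|e|^2\lambda_a\lambda_b$. Its Hessian on a coarse triangle $T$ is $-\tau$. If the three $\tau_e$ were equal, $\psi_0$ would be $\frac12\tau_e(R^2-|x-o|^2)$ on $T$, with the Euclidean circumcentre and circumradius. They are equal up to factors $1+O(\kappa)$, and $T$ is acute. Hence the kinks of $\psi_0$ on the coarse edges are at least $cM\theta^2wl$. They are affine along each edge.

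The fine mesh is obtained from the coarse one in three rounds: insert all points $o$, then all points $n$, then all points $m$. For a vertex $a$ inserted in round $k$, let $\lambda_a^{(k)}$ be its hat function in the mesh reached after that round. Then $-\lambda_a^{(k)}$ has kinks at least $c/l$ on the new edges issuing from $a$ into old triangles. Its other kinks are $O(1/l)$ and lie on older edges. Put
\[
\psi_1=-Mw\sum_{k=1}^3c_0^k\sum_a\theta(a)^2l(a)^2\lambda_a^{(k)} .
\]
For a small absolute $c_0$, all kinks of $\psi_0+\psi_1$ are at least $cM\theta^2wl$, with $c$ independent of $M$.

Finally, let $f$ be smooth on $[0,\infty)$ and vanish on $[1,\infty)$, with $f''(t)=\chi_0(t)(1+t/w)^{-p}$. Here $\chi_0$ is a fixed cut-off equal to $1$ on $[0,5/6]$. With $\lambda_a$ now the hat functions of the fine mesh, put
\[
\psi_2=\sum_a\ \sum_{b\text{ adjacent to }a}\theta(a)^2l(a)^2f\big(1-\lambda_a+\tfrac14\lambda_b\big).
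\]
On each fine triangle every term is convex, with Hessian at most $C\rho'$. At a given point choose the vertex $a$ with the largest $\lambda_a$, and let $b$ be either of the other two vertices of the triangle. The two corresponding arguments of $f$ are at most $\min\{5/6,C{\rm d}_0/l\}$, and their gradients are uniformly independent. So the Hessian $\Sigma$ of $\psi_2$ on the triangle is at least $c\rho'\I_2$.

Since $|f'|\le Cw$, the kinks of $\psi_2$ are at most $C\theta^2wl$ in modulus, independently of $M$. We fix $M$ so large that the first bound in \eqref{kink} holds. The others follow from the bounds on the derivatives of $f$, because only $\psi_2$ contributes to $b_e''$.

\smallskip
\emph{Step 6: rounding.}
Near a fine edge $e$ use coordinates $(s,t)$ along its tangent $\tg$ and normal $\n$, with $e=[0,|e|]\times\{0\}$. For small $c_3$ the rectangles
\[
\Pi_e=\{w|e|\le s\le(1-w)|e|,\ |t|\le c_3w|e|\}
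\]
are at distance at least $cwl$ from each other and from the other edges. A partition of unity gives a smooth function $r$ such that
\[
c\mu wl\le r\le C\mu wl,\qquad |\nabla^kr|\le C_k\mu(wl)^{1-k},\qquad r=\mu w|e|\ \text{ on }\Pi_e .
\]
Let $\M\varphi(x)=\int\varphi(x-r(x)z)\eta(z)\rmd z$. This operator preserves affine functions, and
\begin{equation}\label{comm}
\nabla\M\varphi=\M\nabla\varphi+\mathcal C\varphi,\qquad \mathcal C\varphi(x)=-\int\big(\nabla\varphi(x-rz)z\big)\otimes\nabla r\ \eta(z)\rmd z .
\end{equation}
The same formula holds when $\nabla\varphi$ is a measure.

Let $\mathcal V=\{{\rm d}_0\le10wl\}$. On this set $\rho'\ge c\theta^2$. If $x\notin\mathcal V$, then either $\DD(x,r)$ meets no edge, or $x$ is interior to some $\Pi_e$. Hence, for $\varphi$ continuous and piecewise affine, $\mathcal C\varphi$ vanishes outside $\mathcal V$. On $\mathcal V$ it is bounded by $C\mu$ times the local oscillation of $\nabla\varphi$.

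We first correct the difference between $g$ and $\bar g$. For $K=K_x$ let $q_K$ be a quadratic vector field with $2\,\sym\nabla q_K=g_K$. Its Hessian is a linear function of $\nabla g_K$. Let $\mathcal I$ denote affine interpolation on the coarse mesh. Testing along the edges and using \eqref{flat}, we find
\[
2\,\sym\nabla\mathcal Iq_K=\bar g+O_*(\delta^2\theta^2).
\]
The field $q_K-\M\mathcal Iq_K$ depends only on $\nabla^2q_K$, and does so linearly. It is bounded by $Cl^2|\nabla^2q_K|$, and its gradient by $Cl|\nabla^2q_K|$. By \eqref{flat}, $l|\nabla^2q_K|\lesssim\delta\theta$, and $l|\nabla^2q_K-\nabla^2q_{K'}|\lesssim\delta^2\theta^2$ for discs with nearby centres. Glue these fields with a partition of unity at scale $l$. We obtain a smooth $\zeta$ such that, near the centre of each $K$,
\[
2\,\sym\nabla\zeta=g-\M\bar g-2\,\sym\mathcal C\mathcal Iq_K+O_*(\delta^2\theta^2).
\]

Next put ${\rm Cov}=\M(\nabla P^\T\nabla P)-(\M\nabla P)^\T\M\nabla P$, so that $0\le{\rm Cov}\le C\theta^2\I_2$. Let $F$ be the value of $\nabla P$ on a nearby triangle. Since $|\nabla P-F|\le C\theta$, \eqref{origami} and \eqref{comm} give
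\[
(\nabla\M P)^\T\nabla\M P=\M(\bar g-\tau)-{\rm Cov}+2\,\sym\mathcal C(F^\T P)+O(\mu\rho').
\]
The continuous piecewise affine field $Z=F^\T P-\mathcal Iq_K$ satisfies
\[
2\,\sym\nabla Z=F^\T F-\tau-(\nabla P-F)^\T(\nabla P-F)+O_*(\delta^2\theta^2)=F^\T F+O(\theta^2).
\]
The jumps of $\nabla Z$ have rank one, so they are controlled by their symmetric parts. Thus $\nabla Z$ oscillates by $O(\theta^2)$, and $\mathcal CZ=O(\mu\rho')$. Errors $O_*(\delta\theta^2)$ are $o(\rho')$. Adding the two formulas, we get
\begin{equation}\label{round1}
g-(\nabla\M P)^\T\nabla\M P-2\,\sym\nabla\zeta=\M\tau+{\rm Cov}+O(\mu\rho').
\end{equation}

Now apply \eqref{comm} to $\nabla\psi$. The absolutely continuous part of \eqref{psi} contributes $O(\mu\rho')$ to $\mathcal C\nabla\psi$, because $\tau$ is piecewise constant. Therefore
\begin{equation}\label{round2}
\M\tau+{\rm Cov}+\sym\nabla\M\nabla\psi=\M\Sigma+\mathcal N+O(\mu\rho'),
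\end{equation}
where $\mathcal N$ is the sum of ${\rm Cov}$ and the contribution of the kinks. For a unit vector $a$ and $|z|\le1$ we have
\[
(\n\cdot a)^2-(\n\cdot a)(\n\cdot z)(\nabla r\cdot a)\ge-|\nabla r|^2/4\ge-C\mu^2 .
\]
Since $0<b_e/r\le C\theta^2/\mu$, it follows that
\begin{equation}\label{N}
-C\mu\theta^2\I_2\le\mathcal N\le C\mu^{-1}\theta^2\I_2 .
\end{equation}
The field $\mathcal N$ vanishes where $\DD(x,r)$ meets no edge. On $\Pi_e$ it equals $\beta\,\n\otimes\n$, where
\[
\beta(s,t)=\beta_0(t)+\int b_e(s-s')\eta_r(s',t)\rmd s'
\]
and $\beta_0\,\n\otimes\n={\rm Cov}$. The function $\beta$ is nonnegative, even in $t$, and supported in $|t|\le r$.

\smallskip
\emph{Step 7: pleats.}
We remove $\beta$ by a pair of narrow pleats beside each edge. Put $\bar\beta(s)=\int\beta\rmd t$. It satisfies the same bounds \eqref{kink} as $b_e$. Define
\[
\Theta^2=\frac{\min\bar\beta}{r},\qquad a(s)=\frac{\bar\beta(s)}{\Theta^2}\in[r,Cr].
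\]
Let $\phi$ be smooth, even, supported in $\{1<|z|<2\}$, and such that $\int(\phi')^2=1$. Let $\chi(s)$ be a cut-off at scale $w|e|$ which equals $1$ on $[3w|e|,(1-3w)|e|]$ and is supported in $[2w|e|,(1-2w)|e|]$. Set
\[
v_e(s,t)=\chi(s)\,\Theta\,a(s)\,\phi\big(t/a(s)\big),\qquad E=\chi^2\beta\,\n\otimes\n-\nabla v_e\otimes\nabla v_e .
\]
For small $\mu$, the function $v_e$ is supported in $\Pi_e\cap\{|t|>r\}$, where $\M P=P$.

The component $E_{\n\n}$ is even in $t$ and has zero $t$-integral, while $E_{\n\tg}$ is odd. Hence the formulas
\[
\xi_\n=\frac12\int_{-\infty}^tE_{\n\n},\qquad \xi_\tg=\int_{-\infty}^t(E_{\n\tg}-\partial_s\xi_\n)
\]
define a field $\xi_e$ supported in $\Pi_e\cap\{|t|\le Cr\}$. It satisfies $E-2\,\sym\nabla\xi_e=E_0\,\tg\otimes\tg$ for a scalar $E_0$. Taking $\cc$ of this identity gives
\[
\partial_t^2E_0=\partial_s^2(\chi^2\beta)+2\det\nabla^2v_e .
\]

We claim that the right-hand side is $O(\rho'/(wlr))$. For the first term this follows from \eqref{kink}, because $\chi$ varies only inside $\mathcal V$. Where $\chi=1$, a direct computation with $z=t/a$ gives
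\[
\det\nabla^2v_e=\frac{\bar\beta''}{a}\,\phi''(z)\big(\phi(z)-z\phi'(z)\big),
\]
which has the required size. Where $\chi$ varies we use
\[
|\partial_{ss}v_e|\le C\Theta r/(wl)^2,\qquad |\partial_{st}v_e|\le C\Theta/(wl),\qquad |\partial_{tt}v_e|\le C\Theta/r,
\]
together with $\Theta^2\le C\theta^2wl/r$. This proves the claim. Integrating twice in $t$, we obtain
\begin{equation}\label{pleat}
\nabla v_e\otimes\nabla v_e+2\,\sym\nabla\xi_e=\chi^2\beta\,\n\otimes\n+O(\mu\rho').
\end{equation}

\smallskip
\emph{Step 8: the new pair.}
Let $v=\sum_ev_e$ be the sum of the pleats, and let $\nu_P$ be the piecewise constant normal of $P$. Define
\[
u'=\M P+v\,\nu_P+\mathsf F_{\hat u}\,\Xi,\qquad \Xi=\zeta-\tfrac12\M\nabla\psi+\sum_e\xi_e .
\]
This map is smooth. By construction $|\Xi|\lesssim\delta\theta l$, and $|\nabla^k\Xi|\lesssim\delta\theta r^{1-k}$ for $k\ge1$. The map $\M P+v\nu_P$ has gradient $\nabla\hat u+O_*(\theta)$, and its metric is exactly $(\nabla\M P)^\T\nabla\M P+\nabla v\otimes\nabla v$. Consequently
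\[
(\nabla u')^\T\nabla u'=(\nabla\M P)^\T\nabla\M P+\nabla v\otimes\nabla v+2\,\sym\nabla\Xi+O_*(\delta\theta^2).
\]
By \eqref{round1}, \eqref{round2} and \eqref{pleat},
\[
D_{u'}=\M\Sigma+\Big(\mathcal N-\sum_e\chi^2\beta\,\n\otimes\n\Big)+O(\mu\rho').
\]
The bracket vanishes outside $\mathcal V$ and still obeys \eqref{N}. We now fix $\mu$ so small that
\[
c\rho'\I_2\le D_{u'}\le C\mu^{-1}\rho'\I_2 .
\]

For $k\ge2$ we have $|\nabla^ku'|\lesssim\theta r^{1-k}$ everywhere. At distance more than $C_1r$ from the edges, the map $\M P+v\nu_P$ is locally affine. There $|\nabla^ku'|\lesssim\delta\theta r^{1-k}\lesssim(\rho')^{1/2}r^{1-k}$. Put $\ell'=r(\rho')^{1/2}/\theta$ within distance $(2C_1+2)r$ of the edges, and $\ell'=r$ elsewhere. Then (A1) and (A2) hold, and $h^C\le\ell'\le w\sup\ell$.

To check (A3), split a fine triangle $T$ into the strips along its edges and the rest. Since $p\ep/2=2$ and $p>2$,
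\[
\int_T\rho'(\ell')^{\ep-2}\lesssim\theta^2r^{\ep-1}\int_0^\infty\Big(1+\frac s{wl}\Big)^{-2}\rmd s+r^{\ep-2}\int_T\rho'
\lesssim\theta^2(wl)^\ep\lesssim\int_T\rho\,\ell^{\ep-2}.
\]
Summing over $T$ gives (A3).

It remains to prove \eqref{XY}. The difference $z=u'-u$ satisfies $|\nabla z|\lesssim\rho^{1/2}\lesssim\delta$ and $|\nabla^2z|\lesssim\rho^{1/2}/(w\ell)$. Let $\varphi=\min\{1,(\ell/h-1)_+\}$, $X=\varphi\nabla z$ and $Y=(1-\varphi)\nabla z$. Since $\ell$ is $1$-Lipschitz,
\[
\|\nabla X\|_{\LL^2}^2+h^{-2}\|Y\|_{\LL^2}^2\lesssim w^{-2}\int_{\{\ell\ge h\}}\frac\rho{\ell^2}+\int_{\{\ell\le2h\}}\frac\rho{h^2}
\lesssim w^{-2}h^{-\ep}\int\rho\,\ell^{\ep-2}\lesssim\delta^{1/2}.\qedhere
\]
\end{proof}

\section{Application to swelling sheets: the critical exponent}\label{sec4}

The energy wells of an isotropic gel are multiples of $\SO(3)$, see \cite[Section 4]{ALL}. An in-plane swelling pattern therefore corresponds to $S=\sigma\I_3$ in \eqref{power}. For such patterns the exponent defined by \eqref{alphastar} also governs the failure of the bending theory.

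\begin{thm}[Critical exponent]\label{crit}
Assume \eqref{dom}. Let $U^h$ be given by \eqref{power}, with bounded $S$ and $B$, and let $\{W^h\}$ be admissible.

{\rm(i)} If $\alpha>\alpha_*(S)$, then the conclusions of Theorems \ref{cpt} and \ref{Gamma} hold.

{\rm(ii)} If $S=\sigma\I_3$ and $\alpha<\alpha_*(\varphi\sigma)$ for some $\varphi\in C_c^\infty(\omega)$, then $\limsup_{h\to0}h^{-2}\inf\E^h=+\infty$.

In particular, if $\sigma$ is of class $\WW^{2,1}$ near $\partial\omega$, then {\rm(ii)} applies to every $\alpha\in(0,\alpha_*(\sigma))$.
\end{thm}

We need an estimate for the curvature of the spontaneous metric. Let $\omega'\Subset\omega$, let $\lambda:\omega\to[3/4,5/4]$ be measurable, and let $y\in\WW^{1,2}(\Omega,\R^3)$. For small $h$ put
\[
\mathsf E=\int_\Omega\dist^2(\nabla_hy,\lambda\,\SO(3))\rmd x,\qquad \mathsf m=\sup_{|z|\le2h}\|\lambda(\cdot+z)-\lambda\|_{\LL^2(\omega')} .
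\]

\begin{lemma}\label{gauss}
For every kernel $k\in C_c^\infty(\DD(0,2))$ we can write $\Delta(\lambda^2*k_h)=\cc(e*k_h)+f$ in $\omega'$, where
\[
\|e\|_{\LL^2(\omega)}^2\le C\mathsf E,\qquad \|f\|_{\LL^1(\omega')}\le Ch^{-2}(\mathsf E+\mathsf m^2),\qquad \|f\|_{\LL^\infty(\omega')}\le Ch^{-4}(\mathsf E+h^2).
\]
\end{lemma}

\begin{proof}
Let $G=\int_J\nabla'y^\T\nabla'y\rmd x_3$. Expanding around the nearest point of $\lambda\,\SO(3)$ gives $\lambda^2\I_2=G+e+e'$, with $\|e\|_{\LL^2}^2+\|e'\|_{\LL^1}\le C\mathsf E$.

For $x'\in\omega'$ apply \eqref{rig} on $\DD(x',2h)$ with $V=\lambda(x')\I_3$. We obtain a constant $3\times2$ matrix $F$ for which $\Psi(x')=\int_{\DD(x',2h)\times J}|\nabla'y-F|^2$ satisfies
\begin{equation}\label{Psi}
\|\Psi\|_{\LL^1(\omega')}\le Ch^2(\mathsf E+\mathsf m^2),\qquad \Psi\le C(\mathsf E+h^2).
\end{equation}
Replacing $\nabla'y$ by $\nabla'y-F$ changes $G$ by a symmetrized gradient. So $|\cc(G*k_h)|\le Ch^{-4}\Psi$. Take $f=\cc((G+e')*k_h)$.
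\end{proof}

Since $\eta-\eta_2$ is radial with mean zero, it equals $\Delta\tilde\eta$ for some $\tilde\eta\in C_c^\infty(\DD(0,2))$. Thus $\eta_r-\eta_{2r}=r^2\Delta\tilde\eta_r$. We also note that
\begin{equation}\label{split}
X=X_1+X_2\quad\Longrightarrow\quad\|X\|_{\LL^2}^2\le\|X_1\|_{\LL^2}^2+2\|X\|_{\LL^\infty}\|X_2\|_{\LL^1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}]
(i) Use \eqref{alphastar} with some $a<\alpha$, and put $S^h=h^\alpha S_1$ and $B^h=B+h^{\alpha-1}S_2$. Since $h^\alpha S_2=h^\alpha S-S^h\to0$ uniformly, \eqref{hyp} holds with $\gamma=\min\{1,\alpha-a\}$.

(ii) Here $\alpha<1$. Suppose that $\inf\E^h\le Ch^2$ for all small $h$. Then Lemma \ref{gauss} applies with $\lambda=1+h^\alpha\sigma$ and $\mathsf E\le Ch^2$.

Say that $\sigma$ has regularity $s$ if $\|\sigma(\cdot+z)-\sigma\|_{\LL^2(\omega')}=O(|z|^s)$ for every $\omega'\Subset\omega$. This is true for $s=0$. Assume it for some $s$, and let $X=\lambda^2*(\eta_h-\eta_{2h})$. Then $|X|\le Ch^\alpha$ and $\mathsf m\le Ch^{\alpha+s}$. The lemma with $k=\tilde\eta$, together with \eqref{split}, gives
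\[
\|X\|_{\LL^2(\omega')}^2\le C(h^2+h^{3\alpha+2s}).
\]
Now $\lambda^2=1+2h^\alpha\sigma+h^{2\alpha}\sigma^2$, and $\sigma^2$ also has regularity $s$. Hence
\[
\|\sigma*(\eta_h-\eta_{2h})\|_{\LL^2(\omega')}\le Ch^{s'},\qquad s'=\min\{1-\alpha,s+\alpha/2\}\in(0,1).
\]
This implies regularity $s'$. Indeed, the functions $\sigma*(\eta_h-\eta_{2h})*(\eta_h+\eta_{2h})$ telescope over dyadic $h$, are locally $O(h^{s'})$ in $\LL^2$, and have gradients $O(h^{s'-1})$. After finitely many steps we find that $\sigma$ has regularity $1-\alpha$.

It follows that $\mathsf m\le Ch$ and $\|\lambda^2-\lambda^2*\eta_h\|_{\LL^2(\omega')}\le Ch$. Apply the lemma with $k=\eta$ and $\omega'\supset{\rm supp}\,\varphi$. Then $\|f\|_{\LL^1}\le C$ and $|f|\le Ch^{-2}$. Extend $e$ and $f$ by zero. In $\omega'$, the function $\lambda^2*\eta_h$ is the sum of three terms:
\begin{itemize}
\item $\Delta^{-1}\cc(e*\eta_h)$, which is $O(h)$ in $\LL^2$;
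\item the Newtonian potential of $f$, which is bounded in $\LL^2(\omega')$ and is $O(h^{-2+2/q})$ in $\WW^{2,q}(\omega')$ for each $q\in(1,2)$, by the Calder\'on--Zygmund inequality;
\item a harmonic function, which is then bounded in $\LL^2(\omega')$.
\end{itemize}
So, for each $\beta>0$, we have $\lambda^2=\phi_1+\phi_2$ near ${\rm supp}\,\varphi$, with $\|\phi_1\|_{\WW^{2,1}}\le Ch^{-\beta}$ and $\|\phi_2\|_{\LL^2}\le Ch$.

Choose $\Phi\in C_c^\infty(\R)$ with $\Phi(t)=\sqrt t-1$ near $t=1$. Then $\sigma_1=h^{-\alpha}\varphi\,\Phi(\phi_1)$ satisfies
\[
\|\sigma_1\|_{\WW^{2,1}}\le Ch^{-\alpha-2\beta},\qquad \|\varphi\sigma-\sigma_1\|_{\LL^2}\le Ch^{1-\alpha}.
\]
Hence $\alpha_*(\varphi\sigma)\le\alpha$, a contradiction. For the last assertion, choose $\varphi$ with $(1-\varphi)\sigma\in\WW^{2,1}(\omega)$, so that $\alpha_*(\varphi\sigma)=\alpha_*(\sigma)$.
\end{proof}

For $0<s\le2$, let $\mathcal C^s$ be the algebra of bounded continuous functions on $\R^2$ whose second differences are $O(|z|^s)$. It is the usual H\"older class for non-integer $s$, and $\mathcal C^2=C^{1,1}$. From now on we assume $0\in\omega$.

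\begin{cor}[Optimal ranges]\label{ranges}
For the stretches \eqref{power}, $h^{-2}\E^h$ $\Gamma$-converges to $\E^0$ in each of the following cases:
\begin{itemize}
\item[(a)] $S\in\mathcal C^s$ and $\alpha>1-s/2$;
\item[(b)] $S\in{\rm BV}(\omega)\cap\LL^\infty(\omega)$ and $\alpha>2/3$.
\end{itemize}
Let $B=0$ and $S=\sigma\I_3$. If $\sigma=\sum_{j\ge0}2^{-js}\cos(2^jx_1)$ with $0<s<2$, the convergence fails for all $0<\alpha\le1-s/2$. If $\sigma$ is the indicator of $\{x_1>0\}$, it fails for all $0<\alpha\le2/3$.
\end{cor}

\begin{proof}
Extend $S$ to $\R^2$ and take $S_1=S*\eta_r$ in \eqref{alphastar}. In case (a), $\|S_1\|_{\WW^{2,1}}\le Cr^{s-2}$ and $\|S_2\|_{\LL^2}\le Cr^s$, and we choose $r=h^{1/2}$. In case (b), $\|S_1\|_{\WW^{2,1}}\le C/r$ and $\|S_2\|_{\LL^2}\le Cr^{1/2}$, and we choose $r=h^{2/3}$. So $\alpha_*(S)\le\alpha_0$, where $\alpha_0=1-s/2$ or $\alpha_0=2/3$ respectively, and Theorem \ref{crit}(i) applies.

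Consider the two examples with $\alpha=\alpha_0$. Since $\min\E^0=0$, $\Gamma$-convergence would give deformations with $\mathsf E=o(h^2)$. We also have $\mathsf m=o(h)$. Indeed, the first $\sigma$ has every regularity below $\min\{s,1\}$, which exceeds $s/2$, and the second has regularity $1/2$.

With $r$ as above, put $X=\lambda^2*\eta_h*(\eta_r-\eta_{2r})$ on a small disc $K$ about $0$. In both cases $r^2|X|\le Ch^2$. So Lemma \ref{gauss} and \eqref{split} give $\|X\|_{\LL^2(K)}=o(h)$.

On the other hand, $\|X\|_{\LL^2(K)}\ge ch$. For the step function this holds because $|X|\ge ch^{2/3}$ on a strip of width $cr$. For the series, take $j$ with $2^jr$ comparable to a small fixed constant. The term $2h^\alpha\sigma$ contributes to $X$ a multiple of $\cos(2^jx_1)$ of size at least $ch^\alpha r^s=ch$. When $X$ is tested against a cut-off times $\cos(2^jx_1)$, the other frequencies and the term $h^{2\alpha}\sigma^2$ contribute $o(h)$. Thus convergence fails at $\alpha_0$.

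The same argument applies to $\varphi\sigma$, with $\varphi=1$ near $\overline K$, and to the admissible densities $\dist^2(F,\SO(3)U^h)$. By Theorem \ref{crit}(i), this shows $\alpha_*(\varphi\sigma)\ge\alpha_0$. Theorem \ref{crit}(ii) then covers $\alpha<\alpha_0$.
\end{proof}

Finally, we show that some rate is necessary in \eqref{hyp}.

\begin{prop}\label{log}
Let $t_h\to0$ with $t_h|\log h|\to\infty$. Put $B^h=0$ and $S^h=t_h(x_1^2+h^2)^{1/2}\,\I_3$. Then $\|S^h\|_{\WW^{2,1}(\omega)}\le Ct_h\to0$, but $h^{-2}\inf\E^h\to+\infty$.
\end{prop}

\begin{proof}
Suppose that $\E^h(y^h)\le Ch^2$ along a sequence. Let $\lambda\I_3=\I_3+S^h$, so that $\mathsf m\le Ch$, and put $u=(\int_Jy^h\rmd x_3)*\eta_h$. On a small disc $K$ about $0$, the proof of Lemma \ref{gauss}, in particular \eqref{Psi}, gives
\[
\|\nabla^2u\|_{\LL^2(K)}\le C,\qquad \|\nabla u^\T\nabla u-\lambda^2\I_2\|_{\LL^1(K)}\le Ch .
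\]
Let $\phi=-\chi\log(x_1^2+h^{1/2})\ge0$, where $\chi$ is a fixed cut-off in $K$ equal to $1$ near $0$. The functions $\phi$ are bounded in BMO, and $|\nabla^2\phi|\le Ch^{-1/2}$.

By \cite{CLMS} and the duality of the Hardy space with BMO,
\[
\Big|\int\phi\det\nabla\xi\Big|\le C\|\phi\|_{\rm BMO}\|\nabla\xi\|_{\LL^2}^2\qquad\text{for }\xi\in\WW^{1,2}(\R^2,\R^2).
\]
Apply this to extensions of the gradients of the components $u_i$. Since $\cc(\nabla u^\T\nabla u)=-2\sum_i\det\nabla^2u_i$, we find $\int\phi\,\Delta\lambda^2\le C$. But $\Delta\lambda^2\ge2\partial_{11}\lambda\ge0$ and $\int_{-h}^h\partial_{11}\lambda\rmd x_1=\sqrt2\,t_h$. Hence $\int\phi\,\Delta\lambda^2\ge c\,t_h|\log h|$, a contradiction.
\end{proof}

\section{Conclusions}

The Kirchhoff model of \cite{ALL} remains valid for in-plane strains much larger than the thickness. Its target curvature is determined by the variation of the strain across the thickness alone, as long as the in-plane strain stays below a threshold set by its regularity. For smooth patterns any positive power of $h$ is allowed. For patterns made of finitely many uniformly swollen Lipschitz patches, the theory holds for mismatches $h^\alpha$ with $\alpha>2/3$, and already a single straight interface shows that this range is optimal.

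Three questions are not answered here. We have not identified the limit at $\alpha=\alpha_*$, where Corollary \ref{ranges} shows that it can differ from $\E^0$. The exact rate needed in \eqref{hyp} is only located between $1/|\log h|$ and the positive powers of $h$. Finally, the necessary condition in Theorem \ref{crit} is proved for isotropic strains and in the interior of the sheet. For general $S$, compatible parts would have to be discounted.

\end{document}
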